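\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{sketch}{Sketch of the proof}

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\rup}[1]{\lceil #1\rceil}
\newcommand{\rdown}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title[Vanishing theorems for log canonical threefolds]
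{Vanishing theorems for log canonical threefolds in characteristic $p>5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grauert--Riemenschneider vanishing holds over every excellent log canonical threefold pair of residue characteristic $p>7$, with no condition on the boundary or on the residue fields. It fails in characteristic $7$, and we describe the singularities where this can happen. We also obtain Kawamata--Viehweg vanishing for log Calabi--Yau threefolds over a base of positive dimension when $p>7$.
\end{abstract}
\maketitle

\section{Introduction}

For a resolution $g\colon X'\to X$ of a complex variety, the sheaves $R^ig_*\omega_{X'}$ vanish for $i>0$, by the theorem of Grauert and Riemenschneider. In characteristic $p$ this is false from dimension 3 on, unless the singularities of $X$ are restricted. Bernasconi and Koll\'ar \cite[Theorem 3]{BK} proved a logarithmic form of the vanishing for dlt threefolds with perfect residue fields of characteristic $p>5$. We settle the same question for log canonical threefolds.

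All schemes are Noetherian, excellent and have a dualizing complex. The \emph{residue characteristics} of a scheme are those of its closed points.

\begin{defn}[{\cite[Definition 1]{BK}}]\label{gr.defn}
Let $X$ be normal and $\Delta$ an $\R$-boundary. Consider a log resolution $g\colon X'\to X$ of $(X,\Delta)$ and a $\Z$-divisor
$$D'\sim_{g,\R}K_{X'}+\Delta',$$
where $\Delta'\geq0$, $g_*\Delta'\leq\Delta$, and the exceptional components of $\Delta'$ have coefficients $<1$. \emph{G-R vanishing holds over} $(X,\Delta)$ if $R^ig_*\cO_{X'}(D')=0$ for all $i>0$ and all such $g$ and $D'$.
\end{defn}

Bhutani \cite{Bhu} removed the perfectness assumption from the dlt theorem. For lc threefolds with perfect residue fields, Arvidsson \cite{Arv} proved G-R vanishing in two cases: when $p>5$ and there are no 0-dimensional lc centers, and when $\Delta$ has standard coefficients and $p$ exceeds a non-explicit constant coming from \cite{Kaw25}. Ajit and Bhutani \cite{AB} extended the second method to coefficients in a DCC subset of $[\frac12,1]$, with a bound depending on the set. For the sheaf $\omega_{X'}$, vanishing is also known over Cohen--Macaulay threefolds of klt type \cite{BKR} and over $F$-pure threefolds over perfect fields with $p>5$ \cite{Kaw26}.

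It turns out that for $p>5$ the only obstructions come from the following surfaces.

\begin{defn}\label{special.defn}
A surface over a separably closed field $k$ of characteristic $7$ is \emph{special} if it is $\Proj(\ker\partial)$, where $\partial$ is a $k$-derivation of degree 1 of a graded ring, of one of two types.
\begin{enumerate}
\item[(I)] The ring is $k'[x,y,w]$ with weights $1,2,3$, for a finite extension $k'/k$. We have $\partial x=y$, $\partial y=w$, $\partial^7=0$, and $\partial$ vanishes only at the origin.
\item[(II)] The ring consists of the elements of
$k[s,s_1,s_2,w]/(w^2-s_1^2+2ss_2)$
that are even in $(s,s_1,s_2)$. The weights are $2,3,4,3$, and
$\partial s=s_1$, $\partial s_1=s_2$, $\partial s_2=sw$, $\partial w=-s^2$.
\end{enumerate}
\end{defn}

\begin{thm}\label{main.thm}
Let $(X,\Delta)$ be a 3-dimensional lc pair with residue characteristics $>5$, and let $g$ and $D'$ be as in Definition~\ref{gr.defn}. Then $R^ig_*\cO_{X'}(D')=0$ for $i\geq2$, and $R^1g_*\cO_{X'}(D')$ is supported at closed points. At every point $x$ of its support:
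\begin{enumerate}
\item $k(x)$ has characteristic $7$;
\item $(X,\Delta)$ has exactly one lc place $S$ near $x$, and its center is $x$;
\item over the separable closure of its field of constants, $S$ is birational to a special surface;
\item the stalk is killed by $\mathfrak m_x$, and has length $1$ if $k(x)$ is perfect.
\end{enumerate}
In particular, G-R vanishing holds over every 3-dimensional lc pair with residue characteristics $>7$.
\end{thm}

The exception does occur. Example~\ref{seven.exmp} is an isolated lc singularity $\mathbb A^3/\alpha_7$ with $R^1g_*\omega_{X'}\neq0$. For $p=2,3,5$ there are klt counterexamples \cite{CT,Ber,ABL}. Thus G-R vanishing holds over all lc threefold pairs of residue characteristic $p>0$ if and only if $p\geq11$.

For $p>7$ we can also add a nef divisor and allow fibrations.

\begin{thm}\label{kv.thm}
Let $f\colon Z\to X$ be a projective contraction, where $\dim Z=3$, $\dim X\geq1$, and $X$ has residue characteristics $>7$. Let $(Z,B)$ be an lc pair with rational coefficients such that $K_Z+B\equiv_f0$. Let $M$ be an $f$-nef and $f$-big $\Q$-Cartier $\Q$-divisor with $\rup M-M\leq B$. Then, for every log resolution $h\colon W\to Z$ of $(Z,B)$,
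$$R^i(f\circ h)_*\cO_W(K_W+\rup{h^*M})=0\quad\text{for } i>0.$$
If $(Z,B)$ is dlt, then $R^if_*\cO_Z(K_Z+\rup M)=0$ for $i>0$.
\end{thm}

\begin{sketch}
We take the dlt case as known. Filtering on a dlt modification, as in \cite{HW,CT,BK,Arv}, reduces Theorem~\ref{main.thm} to a vanishing statement on log Calabi--Yau surfaces. An MMP reduces this to Kodaira vanishing on a klt surface $T$ with $K_T\equiv0$; over algebraically closed fields a reduction of this kind appears in \cite{Kaw22}. If $H^1(T,-L)\neq0$, the classical construction of \cite{Eke} gives an inseparable cover $Y\to T$ with a derivation $\partial\colon\cO_Y\to\cO_Y(H)$ and $-K_Y\equiv(p-1)H$.

The main step is the study of $Y$. The Serre dual of $H^1(T,-L)$ produces a curve on $Y$ whose degree is at most that of $2H$. On the other hand, the equation $\partial z=1$ is locally solvable, and this bounds the degrees of curves from below. Comparing the two gives $p\leq7$. For $p=7$ the same tools determine the section ring of $Y$.
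\end{sketch}

\section{Preliminaries}

We follow the terminology of \cite{Kol13}. Divisorial sheaves are viewed as subsheaves of the function field, and $H^i(D)$ means $H^i(\cO(D))$. The zero divisor of $0\neq a\in H^0(D)$ is $(a)_0=\dv(a)+D$. We write $\{-M\}=\rup M-M$ and $\omega(D)=\cO(K+D)$. We use freely Serre duality for Weil divisors on normal surfaces, and the MMP for $\Q$-factorial surfaces over any field \cite[Theorem 1.1]{Tan}.

\subsection{Known results}

\begin{thm}\label{known.thm}
Let $p>5$.
\begin{enumerate}
\item \cite[Theorem 1.1]{ABL}, \cite[Theorem 1.1]{Bhu}. If $T$ is a klt projective surface over a field of characteristic $p$ and $-K_T$ is ample, then $H^1(T,-L)=0$ for every ample Weil divisor $L$.
\item \cite[Theorems 3 and 19]{BK}, \cite[Corollary 1.3]{Bhu}. Let $(Z,B)$ be a 3-dimensional dlt pair with residue characteristics $>5$. Then G-R vanishing holds over $(Z,B)$, and the components of $\rdown B$ are normal. If $D$ is a Weil divisor and $D+\Theta$ is $\R$-Cartier for some $0\leq\Theta\leq B$, then $\cO_Z(D)$ is Cohen--Macaulay.
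\item \cite[Theorem 1.2]{ST}; see also \cite[Theorem 5.1]{DW}. A klt surface pair over an $F$-finite field of characteristic $p$, with coefficients of the form $1-\frac1n$, is strongly $F$-regular.
\item \cite[Theorem 3.3]{Tan}, \cite[10.4]{Kol13}. Let $V$ be regular of dimension 2 and $u\colon V\to X$ projective, with image of positive dimension. If $N$ is a $u$-nef and $u$-big $\R$-divisor with snc fractional part, then $R^iu_*\omega_V(\rup N)=0$ for $i>0$. G-R vanishing holds over all 2-dimensional pairs.
\end{enumerate}
\end{thm}

The preprint \cite{Bhu} is needed only for imperfect residue fields.

\subsection{Round-ups on dlt threefolds}

In this subsection $(Z,B)$ is as in (\ref{known.thm}.2), and $M$ is an $\R$-Cartier $\R$-divisor with $\{-M\}\leq B$. The two lemmas are variants of \cite[Section 3]{HW}, \cite[Lemma 5]{BK} and \cite[Proposition 8]{Arv}.

\begin{lem}\label{round.lem}
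Let $h\colon W\to Z$ be a log resolution of $(Z,B)$.
\begin{enumerate}
\item $\mathbf Rh_*\omega_W(\rup{h^*M})=\omega_Z(\rup M)$.
\item If $S$ is a component of $\rdown B$ not contained in $\Supp M$, there is an exact sequence
$0\to\omega_Z(\rup M)\to\omega_Z(S+\rup M)\to\omega_S(\rup{M|_S})\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
The higher direct images in (1) vanish by (\ref{known.thm}.2). Put $\Theta=B-\{-M\}$, and let $S$ be either $0$ or as in (2), with birational transform $S_W$. If $\varphi$ is a local section of $\omega_Z(S+\rup M)$, then
$$G:=\dv(\varphi)+K_Z+B+M\geq\Theta-S\geq0.$$
The support of $G$ contains $\rdown B-S$, hence the center of every exceptional lc place. So every $h$-exceptional prime divisor $P$ has coefficient $a(P,Z,B)+\ord_PG>-1$ in $\dv(\varphi)+K_W+h^*M$. Therefore
$h_*\omega_W(S_W+\rup{h^*M})=\omega_Z(S+\rup M)$.

This proves (1). Pushing forward the adjunction sequence of $S_W$, it also identifies the cokernel in (2) with $h_*\omega_{S_W}(\rup{h^*(M|_S)})$. This sheaf agrees with $\omega_S(\rup{M|_S})$ in codimension 1. It is $S_2$, because the first two sheaves in (2) are Cohen--Macaulay by (\ref{known.thm}.2).
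\end{proof}

\begin{lem}\label{filt.lem}
Let $f\colon Z\to X$ be projective, and let $F$ be a positive linear combination of $\Q$-Cartier components $S_j$ of $\rdown B$. Assume that $M$ and $M-F$ are $f$-ample. Then $\omega_Z(\rup M)/\omega_Z(\rup{M-F})$ has a finite filtration with graded pieces $\omega_{S_j}(\rup N)$, where $N$ is $f$-ample and $\{N\}$ is supported in $\Diff_{S_j}(B-S_j)$. A piece with $\dim f(S_j)>0$ has no higher direct images.
\end{lem}

\begin{proof}
Subtract from $M$ a small, general, positive combination of the $S_j$. This changes neither the assumptions nor the two round-ups. Now, as $t$ goes from $0$ to $1$, the divisor $\rup{M-tF}$ drops by one $S_j$ at a time. At such a value of $t$ the coefficient of $S_j$ in $M-tF$ is an integer, and we make it zero by adding a principal divisor. Then (\ref{round.lem}.2) applies, with $N=(M-tF)|_{S_j}$.

At a codimension 1 point of $S_j$ outside the different, $Z$ is regular and $B=S_j$, so $N$ is integral there. The last claim follows from (\ref{known.thm}.4) and the description of the cokernel in the previous proof.
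\end{proof}

\subsection{Inseparable covers}\label{cover.ss}

Let $\pi\colon Y\to T$ be a finite, purely inseparable morphism of degree $p$ between normal surfaces over a field $k$. Let $\partial\neq0$ be a $k(T)$-derivation of $k(Y)$, and let $H$ be the smallest Weil divisor such that $\partial\cO_Y\subset\cO_Y(H)$.

A \emph{pull-back} is a divisor $\pi^*D$, where $D$ is a Weil divisor on $T$. For every Weil divisor $C$ on $Y$, the multiple $pC$ is a pull-back. We identify the topological spaces of $Y$ and $T$ and define $\cB(D)$ by
\begin{equation}\label{B.eq}
0\to\cO_T(D)\to\cO_Y(\pi^*D)\xrightarrow{\ \partial\ }\cB(D)\to0.
\end{equation}

\begin{lem}\label{cover.lem}
With this notation:
\begin{enumerate}
\item $\pi^*K_T\sim K_Y+(p-1)H$.
\item $\cB(D)\subset\cO_Y(\pi^*D+H)$, and $\partial$ lowers the order of vanishing of a section along a prime divisor $C$ by at most 1. If that order is $e$ and $eC$ is not a pull-back, it drops by exactly 1.
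\item If $T$ is klt and $p>5$, then $\cB(D)=\partial(k(Y))\cap\cO_Y(\pi^*D+H)$.
\end{enumerate}
\end{lem}

\begin{proof}
At the generic point of $C$ we have $\cO_Y=\cO_T[y]$ with $y^p\in\cO_T$. If $C$ is not a pull-back, we can take $y$ to be a uniformizer. Then $\partial=\partial(y)\frac d{dy}$, and $\partial(y)$ generates $\cO_Y(H)$. This gives (2), and (3) in codimension 1.

Formula (1) is standard. In codimension 1, the ideal $I$ of the diagonal in $Y\times_TY$ satisfies $I/I^2\cong\cO_Y(H)$, and duality for the diagonal gives $\omega_{Y/T}^{-1}\cong\operatorname{Ann}(I)=I^{p-1}$.

For (3), descend $\pi$ and a log resolution of $T$ to a finitely generated field. By (\ref{known.thm}.3), $\cO_T\to\cO_Y$ splits locally, hence so does \eqref{B.eq}. Thus $\cB(D)$ is reflexive.
\end{proof}

\section{Vanishing on log Calabi--Yau surfaces}

In this section surfaces are normal and projective over a field of characteristic $p>5$.

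\subsection{Reduction to klt surfaces without boundary}

\begin{lem}\label{transport.lem}
Let $\phi\colon W\to T$ be a birational morphism of $\Q$-factorial surfaces. Assume that $T$ is klt and that $(T,E)$ is lc, with $E$ reduced. Let $A$ be an ample $\R$-divisor on $W$ such that $\{\phi_*A\}$ is supported in $E$.
\begin{enumerate}
\item $h^1(W,\rdown{-A})\leq h^1(T,\rdown{-\phi_*A})$.
\item If $T$ has a contraction onto a curve whose generic fiber $F$ satisfies $\deg K_F<0$ and $\deg(K_F+E|_F)\leq0$, then $H^1(W,\rdown{-A})=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Perturbing the non-integral coefficients, we make $A$ rational. Descending all the data and a log resolution of $(T,E)$ to a finitely generated field, we may assume that the field is $F$-finite.

Let $q=p^e$ with $e$ large and divisible. Let $\cC_W$ be the cokernel of the Frobenius map $\cO_W(\rdown{-A})\to\mathrm{Fr}^e_*\cO_W(\rdown{-qA})$, and define $\cC_T$ in the same way from $\phi_*A$. Both are torsion free, by normality. Serre vanishing and duality give $H^1(W,\rdown{-qA})=0$. As $A$ and $\phi_*A$ are ample, we get
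$$H^0(\cC_W)=H^1(W,\rdown{-A}),\qquad H^0(\cC_T)\subset H^1(T,\rdown{-\phi_*A}).$$
For $n\gg0$ we have $\Gamma:=\{-\phi_*A\}\leq(1-\frac1n)E$. So $(T,\Gamma)$ is strongly $F$-regular by (\ref{known.thm}.3), and $\cO_T\to\mathrm{Fr}^e_*\cO_T(\rdown{q\Gamma})$ splits locally. Twisting by $\rdown{-\phi_*A}$ shows that $\cC_T$ is reflexive. Hence $H^0(\cC_W)\subset H^0(\cC_T)$, which proves (1).

In (2), $F$ is a smooth conic and $E|_F$ has degree at most 2. After a separable extension, $F=\mathbb P^1$ and, up to a principal divisor, $A|_F$ is supported on $\{0,\infty\}$. Frobenius sends the monomial basis of $H^1(F,\rdown{-A})$ into that of $H^1(F,\rdown{-qA})$, so it is injective. Thus $\cC_T|_F$ has no sections, and neither has $\cC_T$.
\end{proof}

\begin{prop}\label{red.prop}
Let $S$ be a $\Q$-factorial surface and $B\geq0$ an $\R$-divisor with $K_S+B\equiv0$. Assume that $H^1(S,\rdown{-N})\neq0$ for an ample $\R$-divisor $N$. Then:
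\begin{enumerate}
\item $(S,B)$ is klt, and $\Supp B$ is empty or negative definite;
\item $S$ is birational to a klt surface $T$ with $K_T\equiv0$ and no curves of negative self-intersection, such that $H^1(T,-L)\neq0$ for some ample Weil divisor $L$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\nu\colon V\to S$ be the minimal resolution and write $K_V+B_V=\nu^*(K_S+B)$, so that $B_V\geq\nu^*B$. Let $P$ be the positive part of the Zariski decomposition of $\rup{\nu^*N}$. Since $\nu^*N$ is nef, $\nu^*N\leq P\leq\rup{\nu^*N}$. So $P$ is nef and big, and $\{P\}$ is supported on curves orthogonal to $P$.

Blow up points to get $W\to V$ on which the curves orthogonal to (the pull-back of) $P$ form an snc divisor $E$. As $E$ is negative definite, it supports an effective divisor $G$ with $A:=P-\epsilon G$ ample for small $\epsilon>0$. By the Leray spectral sequence,
$$0\neq H^1(S,\rdown{-N})\subset H^1(V,\rdown{-P})\subset H^1(W,\rdown{-A}).$$
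Also $\{A\}$ is supported in $E$, and $(K_W+E)\cdot P=-B_V\cdot P\leq0$.

Run a $(K_W+E)$-MMP $\phi\colon(W,E)\to(T,E_T)$. It cannot end with a Mori fiber space. Over a curve this is excluded by (\ref{transport.lem}.2), and over a point by (\ref{transport.lem}.1) and (\ref{known.thm}.1). So $K_T+E_T$ is nef, and
$$0\leq\phi^*(K_T+E_T)\cdot P\leq(K_W+E)\cdot P\leq0.$$
Thus $B_V\cdot P=0$, and $K_T+E_T\equiv0$ by the Hodge index theorem. If $E_T\neq0$, a $K_T$-MMP keeps $T$ klt and $(T,E_T)$ lc, and ends with a Mori fiber space. This is excluded as before, so $E_T=0$.

Since $B_V\cdot P=0$, the support of $\nu^*B$ is negative definite, and the crepant boundary $B_W$ is supported in $E$. Hence $B_W$ is $\phi$-exceptional, and $K_W+B_W=\phi^*K_T$. This proves (1).

A negative curve $C\subset T$ spans a $(K_T+\epsilon C)$-negative extremal ray, and its contraction is crepant. Contract such curves until none is left. Then (\ref{transport.lem}.1) gives (2), with $L$ the image of $A$.
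\end{proof}

\subsection{The bound on the characteristic}

\begin{thm}\label{surf.thm}
Let $T$ be a klt surface over a separably closed field $k=H^0(T,\cO_T)$, with $K_T\equiv0$ and no curves of negative self-intersection. Assume that $H^1(T,-L')\neq0$ for an ample Weil divisor $L'$. Then:
\begin{enumerate}
\item $p=7$;
\item all such $L'$ are numerically equivalent, and $h^1(T,-L')=1$ if $k$ is perfect;
\item $T$ is special.
\end{enumerate}
\end{thm}

The proof takes up the rest of the section. Since $H^1(T,-mL')=0$ for $m\gg0$, there are $L=p^eL'$ and a class $0\neq\xi\in H^1(T,-L)$ killed by Frobenius. In \v Cech terms, $\xi_{ij}^p=g_i-g_j$ with $g_i\in\cO_T(-pL)$. The $g_i$ are not $p$-th powers, because $\xi\neq0$ and $T$ is normal. The roots $z_i=g_i^{1/p}$ satisfy $z_i-z_j=\xi_{ij}$, so they all generate the same field and define the same derivation $\partial=d/dz_i$. Let $\pi\colon Y\to T$ be the normalization in this field.

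We use the notation of Section~\ref{cover.ss} and set $M=\pi^*L$. Near every point of $Y$ we have
\begin{equation}\label{z.eq}
z\in\cO_Y(-M)\quad\text{with}\quad\partial z=1.
\end{equation}
By (\ref{cover.lem}.2), $C_0:=H-M$ is effective. Like $T$, the surface $Y$ is $\Q$-factorial and has no negative curves. So $H$ is ample, and $-K_Y\equiv(p-1)H$. An extremal contraction of $Y$ is not birational. It is not a fibration over a curve either, since $-K_Y$ would have degree $2<p-1$ on the generic fiber. Hence $\rho(Y)=1$, and any two curves on $Y$ meet.

Put $\deg D=(D\cdot H)/H^2$ and $\mu=\deg M\in(0,1]$. Since $-K_Y$ is numerically equivalent to an ample effective divisor, (\ref{red.prop}.1) shows that $H^1(Y,D)=0$ if $\deg D<0$. By duality, for Weil divisors $D$ on $Y$,
\begin{equation}\label{van.eq}
H^1(D)=0\ \text{ for all } D,\qquad H^2(D)=0\ \text{ if }\deg D>1-p.
\end{equation}

\begin{lem}\label{two.lem}
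Let $C_1,C_2$ be nonzero effective Weil divisors on $Y$ without common components, of degrees $d_1,d_2$.
\begin{enumerate}
\item If $H^2(D-C_1-C_2)=0$, then $H^0(D)$ surjects onto the finite length sheaf $\cO_Y(D)/\bigl(\cO_Y(D-C_1)+\cO_Y(D-C_2)\bigr)$.
\item $p-2\leq2(d_1+d_2)$. In particular, an effective divisor of degree at most 2 has at most one component.
\item If $C_1$ is linearly equivalent to a pull-back, then $p-2\leq d_1+d_2+\max\{d_1,d_2\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The two subsheaves in (1) intersect in $\cO_Y(D-C_1-C_2)$. By \eqref{van.eq}, their sum has no $H^1$. This proves (1).

For $r\in\R$ put
$$\cI_r(D)=\sum_{i,j\geq0,\ id_1+jd_2\geq r}\cO_Y(D-iC_1-jC_2).$$
By (1), $\cO_Y(D)=\cO_Y(D-C_1)+\cO_Y(D-C_2)$ whenever $d_1+d_2+1-p<\deg D<0$. Applying this repeatedly gives
\begin{equation}\label{I.eq}
\cO_Y(-M)=\cI_r(-M)\quad\text{for}\quad r=p-1-\mu-d_1-d_2.
\end{equation}

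Next we claim that $H^0(\cI_t(D))=0$ if $t>\deg D$. List the minimal pairs $(i_n,j_n)$ occurring in the sum, with $i_n$ increasing and $j_n$ decreasing. The $n$-th summand meets the sum of the previous ones in $\cO_Y(D-i_nC_1-j_{n-1}C_2)$, which has no $H^1$. By induction, every global section of $\cI_t(D)$ is a sum of global sections of the summands. These have negative degree, which proves the claim.

By (\ref{cover.lem}.2), $\partial$ lowers each of $i$ and $j$ by at most 1. Thus
$$\partial\,\cI_r(-M)\subset\cI_{r-\ell}(C_0),\qquad \ell=d_1+d_2.$$
In case (3) we can take $\ell=\max\{d_1,d_2\}$. Indeed, write $C_1=(a)_0$ with $a\in H^0(\pi^*D)$. A local section of $\cO_Y(-M-iC_1-jC_2)$ is $a^ib$ with $b\in\cO_Y(-\pi^*(L+iD)-jC_2)$. In each term of $ia^{i-1}(\partial a)b+a^i\partial b$, only one of $i$ and $j$ drops.

Now \eqref{z.eq} and \eqref{I.eq} show that $1$ is a global section of $\cI_{r-\ell}(C_0)$. So $r-\ell\leq\deg C_0=1-\mu$, that is, $p-2\leq d_1+d_2+\ell$.
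\end{proof}

\begin{lem}\label{small.lem}
Let $x$ be a nonzero section of a pull-back, and assume that $G=(x)_0$ has degree $d\in(0,2]$. Then there is a nonzero section $y$ of a pull-back of degree $d+1$ with $(y)_0\not\geq G$. If $G$ is not a pull-back, we can take $y=\partial x$. Moreover,
$$p\leq3d+4,\quad\text{hence}\quad d\geq1.$$
If $d=1$, then $(x)_0$ and $(y)_0$ have no common component.
\end{lem}

\begin{proof}
By (\ref{two.lem}.2), $G=eC$ with $C$ prime. If $G$ is not a pull-back, $y=\partial x$ works by (\ref{cover.lem}.2).

Assume that $G=\pi^*G_T$. By \eqref{B.eq} and \eqref{van.eq},
$$H^1(\cB(K_T))=H^2(T,K_T)\neq0,\qquad H^1(\cB(K_T+G_T))=H^2(T,K_T+G_T)=0.$$
So $\cB(K_T+G_T)/\cB(K_T)$ has a nonzero section. By (\ref{cover.lem}.3), this sheaf embeds into $\cO_Y(\pi^*K_T+G+H)/\cO_Y(\pi^*K_T+H)$. By \eqref{van.eq}, the section lifts to $y'\in H^0(\pi^*K_T+G+H)$. This divisor has degree $d+1$, and $(y')_0\not\geq G$.

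In either case we have an effective divisor of degree $d+1$ that does not contain $G$. Its part $G'$ prime to $C$ is nonzero, of degree at most $d+1$. Applying (\ref{two.lem}.3) to $G$ and $G'$ gives $p-2\leq3d+2$. If $d=1$, the same inequality forces $\deg G'=2$, so $G'$ is the whole divisor.

It remains to see that $y'$ is a section of a pull-back, so that we can take $y=y'$. This follows from the equality $H=M$, which we prove next using only the inequality $p\leq3d+4$.
\end{proof}

\begin{proof}[Proof of $H=M$ and of (\ref{surf.thm}.1--2)]
By Serre duality there is $\eta\in H^1(T,K_T+L)$ with $\xi\cup\eta\neq0$. Its pull-back vanishes by \eqref{van.eq}, so $\eta_{ij}=y_i-y_j$ with $y_i\in\cO_Y(\pi^*(K_T+L))$. The $\partial y_i$ glue to a section
$$s\in H^0(\pi^*K_T+M+H),$$
which is nonzero since $\eta\neq0$. The divisor $(s)_0+C_0$ has degree 2, so it is supported on a single prime divisor $C$. Hence
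$$G:=(s)_0-C_0=\dv(s)+\pi^*(K_T+2L)$$
is a positive multiple of $C$, of degree $2\mu\leq2$. The inequality of Lemma~\ref{small.lem} gives $p\leq10$, so $p=7$.

We claim that $\partial s\neq0$. Otherwise $s\in H^0(T,K_T+2L)$ and $y_i-sz_i\in\cO_T(K_T+L)$, so $\eta=s\xi$. But $\xi\cup\xi=0$, as $p$ is odd. This contradicts $\xi\cup\eta\neq0$.

If $G$ is a pull-back, then so is $\dv(s)$. If it is not, then its multiplicity is prime to $p$, while $pC$ is a pull-back. Therefore
\begin{equation}\label{alt.eq}
\begin{cases}
0\neq\partial s/s\in H^0(H)&\text{if $G$ is a pull-back,}\\
C\text{ is linearly equivalent to a pull-back}&\text{otherwise.}
\end{cases}
\end{equation}

Suppose that $C_0\neq0$. Then $\mu<1$ and $\deg C\leq1-\mu<1$, so the inequality $d\geq1$ excludes the second case. Put $u=\partial s/s$. The divisor $(u)_0+C_0$ has degree at most 2, so it is supported on $C$. Hence $(u)_0-C_0\sim M$ is effective of degree $\mu<1$, again contradicting $d\geq1$. Thus $H=M$.

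Finally, for any ample Weil divisor $L'$, \eqref{B.eq} and \eqref{van.eq} give
$$H^1(T,-L')=H^0(\cB(-L'))\subset H^0(Y,\pi^*(L-L')).$$
The last divisor has degree $<1$, so it has a section only if it is linearly trivial. This proves (\ref{surf.thm}.2).
\end{proof}

\begin{cor}\label{surf.cor}
Let $(S,B)$ be a dlt surface pair with $K_S+B\equiv0$ over a field of characteristic $p>7$. Then $H^i(S,\omega_S(\rup N))=0$ for $i>0$ and every ample $\R$-divisor $N$.
\end{cor}

\begin{proof}
Pass to the separable closure of $H^0(S,\cO_S)$, and use Serre duality, (\ref{red.prop}.2) and (\ref{surf.thm}.1).
\end{proof}

\subsection{The surfaces in characteristic 7}

We now prove (\ref{surf.thm}.3). Let
$$R=\bigoplus_DH^0(Y,\pi^*D)=\bigoplus_{n\geq0}R_n,$$
where $D$ runs through the Weil divisors on $T$ with $n=\deg\pi^*D\in\Z$. All elements below are homogeneous for the grading by $D$. The class of $\pi^*D$ is denoted by $[a]\in\operatorname{Cl}(Y)$ for $a\in H^0(\pi^*D)$. The nonzero homogeneous elements of $R_0$ are units of class $0$.

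Since $H=\pi^*L$, the derivation $\partial$ acts on $R$ and raises classes by $H$; also $\partial^7=0$. Let $\tau$ be the class of $\pi^*K_T$. Then $K_Y=\tau-6H$ and $[s]=\tau+2H$. The field $k'=H^0(Y,\cO_Y)$ is separably closed. As $\bigoplus H^0(T,mL)$ is the kernel of $\partial$ on $\bigoplus H^0(Y,mH)$, it suffices to show that the latter ring is of type (I) or (II). We use two facts.

\smallskip
(a) \emph{The derivatives of a set of ring generators of $R$ have no common zero.}
Indeed, given a point and $z$ as in \eqref{z.eq}, there is $b\in H^0(T,mL)$, nonzero at that point, such that $bz$ is a global section. Then $\partial(bz)=b$.

\smallskip
(b) \emph{If $a_1,a_2,a_3\in R$ have positive degrees and no common zero, then $R$ is free over the polynomial ring $R_0[a_1,a_2,a_3]$. The classes of a homogeneous basis are symmetric under $c\mapsto K_Y+\sum[a_i]-c$.}
Indeed, the Koszul complex of divisorial sheaves defined by the $a_i$ and ending in $\cO_Y(\pi^*D)$ is exact, and its terms have no $H^1$. The hypercohomology spectral sequence shows that the $a_i$ form a regular sequence in $R$. It also identifies the $D$-part of $R/(a_1,a_2,a_3)$ with the kernel of the first map between the $H^2$'s. By Serre duality, this kernel is dual to a part of class $K_Y+\sum[a_i]-\pi^*D$.

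\medskip
\emph{Case 1: $R_1\neq0$.}
Take $0\neq x\in R_1$ and $y\in R_2$ as in Lemma~\ref{small.lem}. By \eqref{I.eq}, locally $z=ax^2+by$. Differentiating shows that $w:=\partial y$ does not vanish at the common zeros of $x$ and $y$. By (b), $R=R_0[x,y,w]$ and $K_Y=-[x]-[y]-[w]$.

Suppose that $(x)_0$ is a pull-back. Multiplying $x$ by a unit, we may assume that $\partial x=0$. Since $\partial R_0\subset R_0x$, we get an $R_0$-linear derivation of $R/(x)=R_0[y,w]$, with $\partial y=w$ and $\partial w=\beta y^2$. By (a) at a common zero of $x$ and $w$, we have $\beta\neq0$. But then $\partial^7y=20\beta^2w^3+80\beta^3y^3w\neq0$, a contradiction.

So we can take $y=\partial x$. Put $\theta=H-[x]$. Then $[y]=2H-\theta$, $[w]=3H-\theta$ and $\tau=3\theta$. The element $s$ is a combination of $x^2$ and $y$, so $5\theta=0$ or $4\theta=0$. Apply (a) at a common zero of $y$ and $w$. Either $\partial R_0\neq0$, and then $\theta=0$; or $\partial w$ involves $x^4$, and then $3\theta=0$. Thus $\theta=0$, and we can choose $x\in H^0(H)$. Now $\bigoplus H^0(mH)=k'[x,y,w]$ is of type (I).

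\medskip
From now on $R_1=0$. Then $\partial R_0=0$, and in particular $k'=k$. We are in the second case of \eqref{alt.eq}. Since $\deg C$ is at least 1 and different from 1, we have $(s)_0=C$. Put $s_i=\partial^is$. By (\ref{cover.lem}.2), $s_1$ does not vanish along $C$. By (\ref{two.lem}.1) with $D=0$, two curves without common components and of total degree $<6$ meet in exactly one point. Let $P$ be the common zero of $s$ and $s_1$. The coefficients $\alpha,\beta,\gamma,\delta,\kappa$ below lie in $R_0$.

\medskip
\emph{Case 2: $R_1=0$ and $s_2(P)\neq0$.}
By (b), $R$ has a basis $1,w$ over $R_0[s,s_1,s_2]$, with $[w]=4\tau+3H$. After completing the square, there is a relation
$$w^2+\beta s_1^2+\gamma ss_2+\delta s^3=0.$$
No element $w+\alpha s_1$ is divisible by $s$, so none vanishes along the prime divisor $C$. Hence $w^2+\beta s_1^2$ does not factor. Since $k$ is separably closed, this means that $\beta\neq0$ and $[w]\neq[s_1]$. Thus $6\tau=0$ and $3\tau\neq0$.

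Comparing classes, we get $\delta=0$, and the element $s_3\in R_0ss_1+R_0sw$ equals $\kappa sw$. Differentiating the relation gives $\gamma=-2\beta$ and $\partial w=\beta\kappa s^2$. By (a) at a common zero of $s_1$ and $s_2$, we have $\kappa\neq0$. Hence $4\tau=0$, so $\tau$ has order 2. Replacing $w$ by $\kappa w$, we obtain
$$w^2=-\beta(s_1^2-2ss_2),\qquad\partial s_2=sw,\qquad\partial w=\beta s^2,$$
where $w\in H^0(3H)$ and $\beta$ trivializes $-2\pi^*K_T$. Rescaling $s,s_1,s_2$ by a formal square root of $-\beta$ shows that $\bigoplus H^0(mH)$ is of type (II).

\medskip
\emph{Case 3: $R_1=0$ and $s_2(P)=0$.}
We show that this is impossible. The class $K_Y+[s]+[s_1]+2H$ is that of a pull-back of degree 1, so it has no sections. By (\ref{two.lem}.1) with $D=-2H$, near $P$ we can write $z^2=as+bs_1$. Applying $\partial^2$ gives $s_3(P)\neq0$. In particular $s_2\notin(s,s_1)$, since otherwise $s_2\in R_2s$ and $s_3(P)=0$.

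Next, $R_2=R_0s$. Otherwise take $y\in R_2$ not vanishing along $C$. By \eqref{I.eq}, locally $z=as+by$, so $\partial s$ or $\partial y$ is nonzero at the common zero of $s$ and $y$. Then (b) gives a basis element of degree $2+2+3-6=1$, which is absurd.

By (b), $R$ therefore has the basis $1,s_2$ over $R_0[s,s_1,s_3]$, and $[s_2]=4\tau+4H$. So $3\tau=0$. Completing the square gives
$$v^2-\delta s^4=s_1u,\qquad v=s_2-\beta s^2,\qquad u=\alpha s_3+\gamma ss_1.$$
Here $\alpha\neq0$, since $v$ does not vanish along $C$. So $s,s_1,u$ have no common zero, and $1,v$ is a basis of $R$ over $R_0[s,s_1,u]$.

If $\delta\neq0$, then $2\tau=0$. So $\tau=0$, and $\delta$ has a square root in $R_0$. With $v_\pm=v\pm\sqrt\delta\,s^2$ we have $v_+v_-=s_1u$. Then $(v_+)_0$ shares a component with $(s_1)_0$, since otherwise $u/v_+\in R_1$. For degree reasons $(v_-)_0$ shares a component with $(u)_0$. These two components meet at a common zero of $s,s_1,u$, a contradiction.

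If $\delta=0$, differentiating gives $2v\,\partial v=(v+\beta s^2)u+s_1\partial u$, where
$$\partial v\in R_0u+R_0ss_1,\qquad\partial u\in R_0s^3+R_0s_1^2+R_0sv.$$
Comparing coefficients yields $\beta=0$ and $\partial u\in R_0sv$. So the derivatives of $s,s_1,v,u$ all vanish at a common zero of $s_1$ and $u$. This contradicts (a), and completes the proof of Theorem~\ref{surf.thm}. \qed

\section{Grauert--Riemenschneider vanishing for lc threefolds}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
By (\ref{known.thm}.4), the higher direct images are supported at closed points of codimension 3. So we may assume that $X$ is local of dimension 3, with closed point $x$.

Let $B'$ be a component of $\rdown{\Delta'}$; it is not exceptional. We have $D'|_{B'}\equiv_gK_{B'}+(\Delta'-B')|_{B'}$. By the snc condition, the contracted curves have coefficients $<1$ in $(\Delta'-B')|_{B'}$. By 2-dimensional G-R vanishing, $R^ig_*\cO_{X'}(D'-B')\to R^ig_*\cO_{X'}(D')$ is onto for $i>0$. Thus we may assume that $\rdown{\Delta'}=0$. Then $D'=K_{X'}+\rup{g^*M_0}$ for an $\R$-Cartier divisor $M_0$ on $X$ with $\{-M_0\}\leq\Delta$.

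By \cite{KW} and \cite[Theorems 2 and 9]{Kol21} (see also \cite[Proposition 10]{Arv}), there is a projective crepant dlt modification $f\colon(Z,B)\to(X,\Delta)$ with the following properties. The exceptional divisors are $\Q$-Cartier components of $\rdown B$, and there is an effective Cartier divisor $F$ with support $\Ex(f)$ such that $-F$ is $f$-ample. Applying (\ref{round.lem}.1) to a common resolution of $X'$ and $Z$, we get
$$R^ig_*\cO_{X'}(D')=R^if_*\omega_Z(\rup M),\qquad M=f^*M_0-\epsilon F,\quad0<\epsilon\ll1.$$
For $n\gg0$, the sheaf $\omega_Z(\rup{M-nF})$ has no higher direct images. Apply Lemma~\ref{filt.lem} to $M$ and $nF$. The only graded pieces that can have higher direct images are the $\omega_S(\rup N)$ with $f(S)=x$. They have no $H^2$, by duality. This proves the vanishing for $i\geq2$.

Assume that $R^1g_*\cO_{X'}(D')\neq0$. Then $H^1(S,\omega_S(\rup N))\neq0$ for one of these pieces. With $B_S=\Diff_S(B-S)$, the pair $(S,B_S)$ is dlt and $K_S+B_S\equiv0$. Corollary~\ref{surf.cor} gives (1).

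By (\ref{red.prop}.1), $(S,B_S)$ is klt, so $S$ meets no other component of $\rdown B$. The fiber $f^{-1}(x)$ is connected, lies in $\rdown B$, and meets every component of $\rdown B$. Hence $\rdown B=S=f^{-1}(x)$ as sets. Thus $(Z,B)$ is plt, which proves (2).

Now $F$ is a multiple of $S$. So the graded pieces are $\omega_S(\rup{N_j})$ with $N_j\equiv-t_jF|_S$, for distinct numbers $t_j>0$. Pass to the separable closure of $H^0(S,\cO_S)$. By (\ref{red.prop}.1) we can contract $\Supp B_S$, and then further negative curves until none is left. We get $\phi\colon S\to T$, where $T$ is klt and $K_T\equiv0$. The divisors $\phi_*N_j$ are integral, ample and numerically distinct. By duality and (\ref{transport.lem}.1),
$$h^1(S,\omega_S(\rup{N_j}))\leq h^1(T,-\phi_*N_j).$$
Theorem~\ref{surf.thm} gives (3), and shows that exactly one graded piece has nonzero $H^1$. The module $R^1g_*\cO_{X'}(D')$ is a subquotient of this $H^1$, which is a $k(x)$-vector space. If $k(x)$ is perfect, then $H^0(S,\cO_S)=k(x)$ since $f^{-1}(x)$ is geometrically connected, and this vector space has dimension 1. This proves (4).
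\end{proof}

Since imperfect residue fields are allowed, we can localize at points of codimension 3.

\begin{cor}
Let $(X,\Delta)$ be an lc pair of any dimension over a field of characteristic $p>7$, and let $g$ and $D'$ be as in Definition~\ref{gr.defn}. Then $R^ig_*\cO_{X'}(D')$ is supported in codimension $\geq4$ for $i>0$. \qed
\end{cor}

\section{Calabi--Yau contractions and a counterexample}

\subsection{Vanishing for log Calabi--Yau contractions}

We use the MMP for $\Q$-factorial dlt threefold pairs, projective over a base of positive dimension with residue characteristics $>5$ \cite[Theorems G and H]{BMP}. It provides the cone theorem with bounded lengths of extremal rays, contractions and flips, and termination of every MMP for a pseudo-effective pair.

\begin{proof}[Proof of Theorem~\ref{kv.thm}]
We may assume that $X$ is local with closed point $x$ and, by (\ref{known.thm}.4), that $Z$ still has dimension 3. Set
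$$\cH^i(M)=H^i(W,\omega_W(\rup{h^*M})).$$
By (\ref{round.lem}.1), this is independent of $W$, and the last assertion of the theorem follows from the first. Fix $i>0$.

\smallskip
\emph{Claim.} Assume that $Z$ is $\Q$-factorial, that $S$ is a component of $\rdown B$, and that $M'=M-aS$ is also $f$-nef and $f$-big, for a rational $a>0$. Then $\cH^i(M')\to\cH^i(M)$ is onto.
\smallskip

Choose $G\geq0$ such that $M-G$ is $f$-ample. Then $M-\epsilon G$ and $\frac12(M+M')-\epsilon G$ are $f$-ample for small $\epsilon>0$. The same holds with the roles of $M$ and $M'$ exchanged. Cutting the segment in two, we may assume that one $G$ works for both $M$ and $M'$.

Take a log resolution of $(Z,B+G)$, with the boundary given by the birational transform of $B$ and the reduced exceptional divisor. An MMP over $Z$ gives a $\Q$-factorial crepant dlt modification $\psi\colon(Z',B')\to(Z,B)$. Let $G'$ be the part of $\psi^*G$ not supported in $\rdown{B'}$. The steps of this MMP stay negative when a small multiple of the birational transform of $G'$ is added. So $(Z',B'+\epsilon G')$ is dlt for small $\epsilon$.

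As $Z$ is $\Q$-factorial, there is a small effective exceptional divisor $F'$ such that
$$\psi^*M-\epsilon(\psi^*G+F')\quad\text{and}\quad\psi^*M'-\epsilon(\psi^*G+F')$$
are ample over $X$ for all small $\epsilon>0$. They have the same round-ups as $\psi^*M$ and $\psi^*M'$. Apply Lemma~\ref{filt.lem} to them on $(Z',B'+\epsilon G')$. A component of $\rdown{B'}$ over $x$, with the different of $B'$, is a dlt Calabi--Yau pair. So by Corollary~\ref{surf.cor} no graded piece has higher cohomology. The claim now follows from (\ref{round.lem}.1).

\smallskip
Choose $0\neq\varphi\in\mathfrak m_x$, and add to $B$ the largest multiple of $\dv(\varphi)$ that keeps the pair lc. Then there is an lc place $S$ with $\ord_S\varphi>0$. Replace $(Z,B)$ by a $\Q$-factorial dlt modification on which $S$ is a divisor, and $M$ by its pull-back.

The divisor $K_Z+B-S\equiv_f\dv(\varphi)-S$ is pseudo-effective. Run its MMP
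$$Z=Z_0\dashrightarrow\dots\dashrightarrow Z_m$$
over $X$, with scaling of $M$. Since $M$ is rational, the bound on the lengths of extremal rays shows that each nef threshold is rational and is attained on an extremal ray. We get $0=t_0\leq\dots\leq t_m<t_{m+1}=\infty$ such that $M_j-tS_j$ is nef and big over $X$ for $t_j\leq t\leq t_{j+1}$. The divisor $S$ is never contracted, since it is positive on the contracted rays. Each $(Z_j,B_j)$ is lc, and $M_j-t_{j+1}S_j$ and $M_{j+1}-t_{j+1}S_{j+1}$ have the same pull-back to a common resolution.

By the claim, it suffices to show that $\cH^i(M_m-t_mS_m)=0$. Write this module as $H^i(W,\mathcal F)$, on a log resolution $W$ of $(Z_m,B_m)$. Since $-S_m$ is nef and the closed fiber is connected, $S_m$ contains the closed fiber. So, for every $n$, the subsheaf of $\mathcal F$ that computes $\cH^i(M_m-tS_m)$ lies in $\mathfrak m_x^n\mathcal F$ for $t\gg0$. By the claim, $H^i(\mathcal F)\to H^i(\mathcal F/\mathfrak m_x^n\mathcal F)$ is zero for all $n$. The theorem on formal functions gives $H^i(\mathcal F)=0$.
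\end{proof}

\subsection{A counterexample in characteristic 7}

The following shows that the exception in Theorem~\ref{main.thm} occurs, and that Theorem~\ref{kv.thm} fails for $p=7$. For cones over Weil divisors see \cite[Section 2.3]{Ber}.

\begin{exmp}\label{seven.exmp}
Let $k$ be algebraically closed of characteristic 7, and let $R=k[x,y,w]$ with weights $1,2,3$. Define a derivation of degree 1 by
$$\partial x=y,\qquad\partial y=w,\qquad\partial w=y^2+4x^2y+2x^4.$$
One computes
\begin{align*}
\partial^4x&=2yw+xy^2+4x^2w+x^3y,\\
\partial^5x&=2w^2+3xyw+x^3w+3y^3+x^2y^2+6x^4y+x^6,\\
\partial^6x&=3xw^2+2y^2w+5xy^3+2x^3y^2+2x^5y+2x^7,\\
\partial^7x&=0.
\end{align*}
Since $\partial^7$ is a derivation commuting with $\partial$, it is zero. So $\partial$ defines an action of $\alpha_7$ on $\mathbb A^3$, which is free away from the origin. Put $A=\ker\partial$ and $X=\Spec A$. The complement $U$ of the vertex is smooth, by faithfully flat descent. We show that $X$ is lc and that $R^1g_*\omega_{X'}\neq0$.

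Let $\pi\colon Y=\mathbb P(1,2,3)\to T=\Proj A$. The minors $xw-2y^2$ and $x\,\partial w-3yw$ are coprime, so $\partial$ and the Euler derivation are independent in codimension 1. In particular, $A$ has a homogeneous element of degree prime to 7. It also contains $x^7$, so its fraction field has an element $\ell$ of degree 1.

By the same independence, the divisor attached to $\ell^{-1}\partial$ in Section~\ref{cover.ss} is $H=\dv(\ell)$. Since $\partial\ell=0$, every component of $H$ with multiplicity prime to 7 is $\partial$-invariant, hence is a pull-back. So $H=\pi^*L$ for an ample Weil divisor $L$, and $A=\bigoplus H^0(T,mL)$. By (\ref{cover.lem}.1), $\pi^*K_T\sim K_Y+6H\sim0$. Thus $7K_T\sim0$.

Let $q\colon Z=\Spec_T\bigoplus_{m\geq0}\cO_T(mL)\to T$, and let $f\colon Z\to X$ contract the zero section $S$. We have $Z=(U\times\mathbb A^1)/\mathbb G_m$ with $U$ smooth. So $(Z,S)$ is formally locally the quotient of $\mathbb A^3$ and a coordinate plane by a diagonal action of some $\mu_r$. Hence $(Z,S)$ is plt. Since $K_Z+S\sim q^*K_T$ is torsion, $K_Z+S=f^*K_X$, and $X$ is lc.

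Finally, $\mathbb A^3\setminus\{0\}\to U$ is an $\alpha_7$-torsor. So on each standard affine chart the equation $\partial z=1$ has a homogeneous solution of degree $-1$. There is no global one, as $R_{-1}=0$. The differences of the local solutions therefore give a nonzero class in $H^1(T,-L)$. By (\ref{round.lem}.1) and Serre duality, for a log resolution $g\colon X'\to X$ that factors through $Z$,
$$R^1g_*\omega_{X'}=H^1(Z,\omega_Z)=\bigoplus_{m\geq1}H^1(T,K_T+mL)\neq0.$$
By (\ref{main.thm}.4), this module has length 1.
\end{exmp}

\begin{thebibliography}{BMP+23}

\bibitem[AB26]{AB} R.~Ajit and S.~Bhutani, \emph{Kov\'acs vanishing for excellent log canonical threefolds}, arXiv:2611.33321.

\bibitem[Arv23]{Arv} E.~Arvidsson, \emph{On a vanishing theorem for birational morphisms of threefolds in positive and mixed characteristics}, arXiv:2302.04420.

\bibitem[ABL22]{ABL} E.~Arvidsson, F.~Bernasconi and J.~Lacini, \emph{On the Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic}, Compos. Math. \textbf{158} (2022).

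\bibitem[BKR25]{BKR} J.~Baudin, T.~Kawakami and L.~R\"osler, \emph{On Grauert--Riemenschneider vanishing for Cohen--Macaulay schemes of klt type}, arXiv:2506.21381.

\bibitem[Ber21]{Ber} F.~Bernasconi, \emph{Kawamata--Viehweg vanishing fails for log del Pezzo surfaces in characteristic 3}, J. Pure Appl. Algebra \textbf{225} (2021).

\bibitem[BK23]{BK} F.~Bernasconi and J.~Koll\'ar, \emph{Vanishing theorems for threefolds in characteristic $p>5$}, Int. Math. Res. Not. (2023). Statements are numbered as in the arXiv version.

\bibitem[BMP+23]{BMP} B.~Bhatt, L.~Ma, Zs.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron and J.~Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES \textbf{138} (2023).

\bibitem[Bhu25]{Bhu} S.~Bhutani, \emph{On Kawamata--Viehweg vanishing for surfaces of del Pezzo type over imperfect fields}, arXiv:2509.18397.

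\bibitem[CT19]{CT} P.~Cascini and H.~Tanaka, \emph{Purely log terminal threefolds with non-normal centres in characteristic two}, Amer. J. Math. \textbf{141} (2019).

\bibitem[DW19]{DW} O.~Das and J.~Waldron, \emph{On the log minimal model program for 3-folds over imperfect fields of characteristic $p>5$}, arXiv:1911.04394.

\bibitem[Eke88]{Eke} T.~Ekedahl, \emph{Canonical models of surfaces of general type in positive characteristic}, Publ. Math. IH\'ES \textbf{67} (1988).

\bibitem[HW19]{HW} C.~Hacon and J.~Witaszek, \emph{On the rationality of Kawamata log terminal singularities in positive characteristic}, Algebr. Geom. \textbf{6} (2019).

\bibitem[Kaw22]{Kaw22} T.~Kawakami, \emph{Bogomolov--Sommese vanishing and liftability for surface pairs in positive characteristic}, Adv. Math. \textbf{409} (2022).

\bibitem[Kaw25]{Kaw25} T.~Kawakami, \emph{On the Kawamata--Viehweg vanishing theorem for log Calabi--Yau surfaces in large characteristic}, Ann. Inst. Fourier (2025); arXiv:2211.08751.

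\bibitem[Kaw26]{Kaw26} T.~Kawakami, \emph{Local vanishing for $F$-pure threefolds}, arXiv:2604.14760.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem[Kol20]{Kol21} J.~Koll\'ar, \emph{Relative MMP without $\Q$-factoriality}, arXiv:2012.05327.

\bibitem[KW21]{KW} J.~Koll\'ar and J.~Witaszek, \emph{Resolution and alteration with ample exceptional divisor}, arXiv:2102.03162.

\bibitem[ST20]{ST} K.~Sato and S.~Takagi, \emph{General hyperplane sections of threefolds in positive characteristic}, J. Inst. Math. Jussieu \textbf{19} (2020).

\bibitem[Tan18]{Tan} H.~Tanaka, \emph{Minimal model program for excellent surfaces}, Ann. Inst. Fourier \textbf{68} (2018).

\end{thebibliography}

\end{document}
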